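\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Gibbs-Thomson law and hidden boundaries]{The Gibbs-Thomson law and hidden boundaries in the Wasserstein flow of the perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limit of Otto's time discretization of the one-phase Mullins-Sekerka equation without assuming that the energies converge. In every dimension we construct pressures, show that the reduced boundary of the limit is $C^2$-rectifiable, and prove one inequality in the Gibbs-Thomson law. In the plane we prove the law itself. We then show that the energies need not converge: for a suitable kernel and smooth initial data, the limit contains a hidden boundary and does not solve the equation.
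\end{abstract}

\maketitle

\section{Introduction}

A drop of viscous fluid between two parallel plates moves by Darcy's law. The pressure on its boundary obeys the Gibbs-Thomson law: it equals the curvature, plus a non-local potential if the fluid is magnetized. Otto \cite{Ot} proposed to solve this one-phase Mullins-Sekerka equation by minimizing movements in the Wasserstein distance, and Chambolle and Laux \cite{CL} proved that the scheme converges to a varifold solution. Their varifold may be larger than the boundary of the limit set, and we call the excess the \emph{hidden boundary}. To obtain an equation for the set itself, they assume that the energies converge.

\medskip

In this paper we drop that assumption. Theorem \ref{thm} adds to the main theorem of \cite{CL} a pressure, second-order regularity of the visible boundary, and a pointwise relation between the two. In the plane, which is the physical case, this relation is the Gibbs-Thomson law, whatever the hidden boundary may be. If no hidden boundary lies strictly inside the fluid, Darcy's law holds in the whole drop as well.

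One would like to go further and prove that the energies always converge, so that the limit is a solution in the sense of sets of finite perimeter. Theorem \ref{thm2} shows that this is false in every dimension $d\ge2$. The scheme can create a hidden boundary inside the fluid, across which the pressure jumps.

\medskip

The assumption of energy convergence goes back to Luckhaus and Sturzenhecker \cite{LS}. For the two-phase equation, R\"oger \cite{Ro} removed it using Sch\"atzle's theorem \cite{Sc} on hypersurfaces whose curvature is the trace of a Sobolev function; see also \cite{HS,Be}. For mean curvature flow, De Gennaro and Stuvard \cite{DS} recently obtained an unconditional result. In the one-phase setting the assumption also enters the phase-field limit of Kroemer and Laux \cite{KL}.

Sch\"atzle's theorem does not apply here. The pressure is controlled only inside the fluid, which may form thin films and small droplets, and the dissipation gives no bound on the first variation. We therefore approximate the discrete sets from inside, by the variational problem of Barozzi, Gonzalez, and Tamanini \cite{BGT}. We show that these approximations do have bounded first variation and that they cover the visible boundary. As in \cite{Ro}, the limit is then identified through the locality of the mean curvature, which we use in the form due to Menne \cite{Me}.

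\medskip

The results are stated in \S\ref{sec:result}. In \S\ref{sec:comp} we construct the discrete pressures and prove their compactness. Theorem \ref{thm} is proved in \S\ref{sec:conv} and Theorem \ref{thm2} in \S\ref{sec:ex}. The latter proof uses an interpolation inequality, which is the subject of \S\ref{sec:int}.

\section{Statement of the main results}\label{sec:result}

Let $d\ge2$ and let $k$ be a non-negative even kernel with $\int k=1$. Put $V_E:=2k*\chi_E$, so that $0\le V_E\le2$. The equation asks that $\partial E(t)$ move with normal velocity $\mathbf u\cdot\nu$, where
\begin{equation}\label{MS}
\mathbf u=-\nabla p,\quad \Div\mathbf u=0\quad\text{in }E(t),\qquad p=H+V_{E(t)}\quad\text{on }\partial E(t).
\end{equation}
Here $\nu$ is the outer normal, and $H>0$ for balls. Let $\E(E):=P(E)+\int_Ek*\chi_E$. Given $h>0$ and $E_0$ with $P(E_0)+\int_{E_0}(1+|x|^2)<\infty$, the scheme chooses
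\begin{equation}\label{mm}
E_n\in\operatorname*{arg\,min}_{|F|=|E_0|}\Big\{\frac1{2h}W_2^2(\chi_F,\chi_{E_{n-1}})+\E(F)\Big\}.
\end{equation}
For $n=[t/h]\ge1$ let $T_n$ be the optimal map from $E_n$ to $E_{n-1}$, and set
\[
E_h(t):=E_n,\qquad \mathbf u_h(t):=\chi_{E_n}\frac{x-T_n(x)}h,\qquad \mu^h_t:=\delta_{\nu_{E_n}}\otimes|\nabla\chi_{E_n}|.
\]
For $t<h$ we use $E_0$ and zero velocity. From \cite{CL} we take the following facts. One has $P(E_h(t))\le\E(E_0)$ and $\iint|\mathbf u_h|^2\le2\E(E_0)$. Along a subsequence, fixed from now on, $\chi_{E_h(t)}\to\chi_{E(t)}$ in $L^1$ for every $t$, $\mathbf u_h\rightharpoonup\mathbf u$ in $L^2$, and $\mu^h_t\,dt\rightharpoonup\mu_t\,dt$. The limit satisfies the continuity equation, the energy-dissipation inequality, and a varifold identity for test fields that are divergence-free in $\R^d$.

In \S\ref{sec:comp} we define a discrete pressure $p_h(t)$. If $E_0$ is bounded, it satisfies $\mathbf u_h=-\nabla p_h$ in $E_h(t)$ and $p_h=H+V_{E_h(t)}$ on the boundary, and it vanishes outside. In general this holds up to errors of size $h$. A \emph{limit state at time $t$} is a pair $(p,m)$ such that, along some further subsequence $h_j$,
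\[
\sup_j\|\mathbf u_{h_j}(t)\|_{L^2}<\infty,\qquad p_{h_j}(t)\to p\ \text{ a.e.},\qquad \mu^{h_j}_t\rightharpoonup m .
\]
We write $\|m\|$ for the spatial marginal of $m$. For the space $GSBV$, the approximate gradient $\nabla p$ and the jump set $J_p$ we refer to \cite{AFP}. On $\partial^*E$, the symbol $p$ denotes the inner trace.

\begin{theorem}\label{thm}
For almost every $t>0$ the following holds, with $E=E(t)$.
\begin{enumerate}[(i)]
\item Every limit state satisfies $p\in GSBV(\R^d)$, $p=0$ outside $E$, $\nabla p\in L^2$, and $\Ha^{d-1}\res J_p\le\|m\|$. The pair $(\mathbf u(t),\mu_t)$ is the barycenter of a probability measure carried by the pairs $(-\nabla p,m)$ of limit states.
\item Up to an $\Ha^{d-1}$-null set, $\partial^*E$ is covered by countably many $C^2$ hypersurfaces. In particular it has a mean curvature $H$, defined $\Ha^{d-1}$-a.e. If $d\le4$, then $E$ agrees a.e.\ with an open set.
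\item Every limit state satisfies $p\le H+V_E$ a.e.\ on $\partial^*E$.
\item If $d=2$, every limit state satisfies
\begin{equation}\label{GT}
p=H+V_E\qquad\Ha^1\text{-a.e.\ on }\partial^*E.
\end{equation}
More precisely, $p\in H^1_{\rm loc}(\Omega)$ for an open set $\Omega$ equal a.e.\ to $E$. At $\Ha^1$-a.e.\ point of $\partial^*E\cup J_p$, and for each side on which $E$ has density one, $\Omega$ is bounded on that side by a $W^{2,2}$ arc through the point. Along this arc $p=H+V_E$, with trace and curvature taken from that side.
\item If $d=2$ and $\|\mu_t\|$ gives no mass to the points where $E$ has density one, then $\mathbf u(t)=-\nabla p$ for a single $p\in GSBV(\R^2)$ that vanishes outside $E$ and satisfies \eqref{GT} and $\Ha^1(J_p\setminus\partial^*E)=0$.
\end{enumerate}
\end{theorem}

The hypothesis in (v) allows any hidden boundary outside the fluid or on its surface. The next result shows that it cannot be removed.

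\begin{theorem}\label{thm2}
For every $d\ge2$ there are a compactly supported kernel $k$ as above, smooth away from two points, a smooth bounded set $E_0$, and $T>0$ with the following properties. For all small $h$ the minimizers in \eqref{mm} are unique for $nh\le T$, and $E_h(t)\to E(t)$ on $[0,T]$ as $h\downarrow0$. For $t\in[T/2,T]$ the set $E(t)$ is smooth and evolves smoothly, but
\[
|\nabla\chi_{E_h(t)}|\rightharpoonup|\nabla\chi_{E(t)}|+2\,\Ha^{d-1}\res\Sigma(t)
\]
for a sphere $\Sigma(t)$ in the interior of $E(t)$. The limit pressure jumps across $\Sigma(t)$, and $E(t)$ does not solve \eqref{MS} at any of these times.
\end{theorem}

\begin{remark}
Theorem \ref{thm} gives new information even when the energies converge. A field that is divergence-free in $\R^2$ has no flux through a circle. So for radial $k$, a resting annulus satisfies the weak formulation of \cite{CL}. By (v), an annulus with inner radius below $1/2$ cannot rest.
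\end{remark}

\begin{remark}
We do not know whether equality holds in (iii) for $d\ge3$. We also do not exclude that interior hidden boundaries oscillate in time, which is why (i) involves an average. Theorem \ref{thm} holds for $k=0$ with the same proof. The kernel of Theorem \ref{thm2} is made for the purpose, and energy convergence for $k=0$ remains open.
\end{remark}

Below, $A\lesssim B$ means $A\le CB$ with $C$ independent of $h$ and of the index of the sequence under consideration.

\section{Compactness}\label{sec:comp}

A set $E$ is an \emph{almost minimizer} if $P(E)\le P(F)+\Lambda_0|E\triangle F|$ for some $\Lambda_0$ and all $F$ such that $E\triangle F$ has sufficiently small diameter. Such a set has an open representative with $\Ha^{d-1}(\partial E\setminus\partial^*E)=0$, and $\partial E=\partial^*E$ if $d=2$ \cite[Part III]{Ma}. Its first variation is given by a bounded mean curvature $H_E$. Near points of $\partial^*E$ the boundary is a $C^{1,\alpha}$ graph, hence a $W^{2,q}$ graph for all $q<\infty$.

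We call $(E,p)$ a \emph{regular pair with error $\varepsilon$} if $E$ is a bounded almost minimizer, $p$ is bounded and vanishes outside $E$, $p$ differs on each component of $E$ by a constant from one Lipschitz function, and
\[
|p-H_E-V_E|\le\varepsilon\qquad\text{a.e.\ on }\partial^*E.
\]

\begin{lemma}[Discrete pressure]\label{lem:p}
Let $n\ge1$ and $\varepsilon>0$. There are regular pairs $(F_i,p_i)$ with error $\varepsilon$ such that $\chi_{F_i}\to\chi_{E_n}$ in $L^1$, $P(F_i)\to P(E_n)$, and $-\nabla p_i\to\mathbf u_h(nh)$ in $L^2$. If $E_{n-1}$ is bounded, one can take $F_i=E_n$ and $\varepsilon=0$.
\end{lemma}

\begin{proof}
We select $E_n$ by a penalization, as in \cite{CiLe}. Take bounded sets $G_i$ of the same volume that converge to $E_{n-1}$ in $W_2$. Let $F_i$ minimize
\[
\tfrac1{2h}W_2^2(\chi_F,\chi_{G_i})+\E(F)+\varepsilon|F\triangle E_n|.
\]
With $E_{n-1}$ in place of $G_i$, the only minimizer is $E_n$. By compactness and lower semicontinuity, $F_i\to E_n$ and each term converges. The optimal plans then converge, so the velocities converge weakly, and in fact strongly because their norms converge. For bounded $E_{n-1}$ we take $G_i=E_{n-1}$, $F_i=E_n$ and $\varepsilon=0$. We now drop the index $i$ and assume $G\subset B_R$.

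\emph{$F$ is bounded.} Put $v=|F\setminus B_r|$ and dilate $F\cap B_r$ to a set $F'$ of volume $|F|$. Dilate also the part of the optimal plan that starts in $B_r$, and couple the remaining mass $v$ arbitrarily. This lowers $W_2^2$ by at least $v(r-R)^2-Cv$. Moreover $P(F')\le P(F)+Cv$ and $|F'\triangle F|\le Crv$. Hence $v=0$ for large $r$.

\emph{$F$ is an almost minimizer.} Among subsets of a fixed ball, all terms except the perimeter are $L^1$-Lipschitz. The volume of a competitor $F'$ with $P(F')\le P(F)$ can be restored by a dilation, at cost $C|F\triangle F'|$.

\emph{The pressure.} Let $\phi$ be a Kantorovich potential from $F$ to $G$ for the cost $|x-y|^2/2h$, so that $\nabla\phi$ is the velocity. Let $U$ be a component of $F$. Consider a volume-preserving variation $F_s$ supported near a compact part of $\partial U\cap\partial^*F$, with initial normal speed $\psi$ of mean zero. If $\phi_s$ is a potential for $F_s$, duality bounds the increase of the transport term by $\int\phi_s(\chi_{F_s}-\chi_F)$. The $\phi_s$ are equi-Lipschitz on bounded sets, and any limit differs from $\phi$ by a constant on $U$. Minimality thus gives
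\[
\int_{\partial U}(H_F+V_F+\phi)\psi\ge-\varepsilon\int_{\partial U}|\psi|.
\]
So $H_F+V_F+\phi$ is within $\varepsilon$ of a constant $\lambda_U$ on $\partial U$. Set $p=\lambda_U-\phi$ in $U$. Each point of $\partial^*F$ borders exactly one component, and the $\lambda_U$ are bounded because $H_F$ is.
\end{proof}

We define $p_h(t)$ as one of the $p_i$ for $n=[t/h]$ and $\varepsilon=h$, or $\varepsilon=0$ in the bounded case. We take $i$ so large that the sets, perimeters, velocities and varifolds differ from those of the scheme by at most $h$. For the varifolds we use Reshetnyak's theorem and any metric for weak convergence.

\begin{lemma}[Compactness]\label{lem:c}
Let $(E_j,p_j)$ be regular pairs with errors $\varepsilon_j\to0$. Assume $\chi_{E_j}\to\chi_E$ in $L^1$ and $P(E_j)+\int|\nabla p_j|^2\lesssim1$. Then $V_{E_j}\to V_E$ uniformly, and
\begin{equation}\label{weak}
|\{|p_j|>M\}|\lesssim1/M\qquad\text{for }M\ge1 .
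\end{equation}
Along a subsequence, the varifolds converge to some $m$, $p_j\to p$ a.e., and $\nabla p_j\rightharpoonup\nabla p$ in $L^2$. Here $p\in GSBV(\R^d)$ and $\Ha^{d-1}\res J_p\le\|m\|$. The one-sided traces of $p$ on any rectifiable hypersurface are finite a.e.
\end{lemma}

\begin{proof}
The first claim follows by approximating $k$ in $L^1$ by bounded kernels. For any test field $\xi$,
\[
\int p_j\Div\xi=\int_{\partial^*E_j}\big(\Div\xi-\nu\cdot D\xi\,\nu+(p_j-H_{E_j})\,\xi\cdot\nu\big)-\int\nabla p_j\cdot\xi .
\]
Thus $p_j=\Delta^{-1}\Div\Div S_j+\Delta^{-1}\Div f_j$ with measures $S_j$, $f_j$ of bounded mass. After mollification, \eqref{weak} follows from the weak-type bounds for Calder\'on-Zygmund operators and Riesz potentials. In particular $\int|p_j|^{1/2}\lesssim1$.

Since $J_{p_j}\subset\partial E_j$, Ambrosio's theorem \cite[Theorem 4.36]{AFP} gives the convergence. Its lower semicontinuity statement, applied on open sets, gives the bound on $J_p$. On almost every line in a given direction, $p$ is piecewise $H^1$ with finitely many jumps. So the traces are finite.
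\end{proof}

\section{Convergence}\label{sec:conv}

The planar statements rest on a lemma about the first boundary point seen from inside the fluid.

\begin{lemma}\label{lem:g}
There is $\varepsilon_0>0$ with the following property. Let $E\subset\R^2$ be an almost minimizer containing $I\times\{y_0\}$, where $I=(-4,4)$ and $y_0\in(-1,-\frac12)$. Put
\[
f(x):=\sup\{y\le1:\{x\}\times[y_0,y)\subset E\},\qquad \kappa(x):=H_E(x,f(x))\,\chi_{\{f<1\}}(x).
\]
Assume $\int_I|\kappa|\le\varepsilon_0$, and $f\ge-\varepsilon_0$ at some $a\in(-4,-3)$ and some $b\in(3,4)$. Then either $f\ge\frac1{10}$ on $(-\frac1{10},\frac1{10})$, or on $(-\frac12,\frac12)$ we have $|f|<\frac12$, $|f'|\le\frac35$, and $f$ solves
\begin{equation}\label{ode}
-\big(w'/\sqrt{1+w'^2}\big)'=\kappa .
\end{equation}
\end{lemma}

\begin{proof}
We claim that a solution $w\le1$ of \eqref{ode} on $[\alpha,\beta]\subset I$ with $w\le f$ at the endpoints satisfies $w\le f$ throughout. Otherwise the lower semicontinuous function $f-w$ has a negative minimum at an interior point $x_0$. Then $(x_0,f(x_0))\in\partial E$, and there $\partial E$ touches a translate of the graph of $w$ from above. So $\partial E$ is locally a graph with slope $w'(x_0)$ at $x_0$. The vertical segment below this point lies in $E$, so the graph is that of $f$. Hence $f$ solves \eqref{ode} near $x_0$, and $f-w$ is constant there. The set of minimum points is therefore open in $(\alpha,\beta)$ and closed in $[\alpha,\beta]$. It thus contains $\alpha$, a contradiction.

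Two points whose chord has slope at most $1$ in modulus are joined by a solution whose slope is within $C\varepsilon_0$ of that of the chord. Joining $(a,-\varepsilon_0)$ to $(b,-\varepsilon_0)$ gives $f\ge-C\varepsilon_0$ on $[a,b]$. Joining each of these two points to $(x,\min\{f(x),\frac12\})$ shows that $\min\{f,\frac12\}$ is $\frac35$-Lipschitz on $(-2,2)$. If the first alternative fails, it follows that $f<\frac12$ on $(-\frac12,\frac12)$. There the graph of $f$ is an arc of $\partial E$, and \eqref{ode} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]\hfill

\step{Step 1: Limit states and proof of (i).}
The triple
\[
X_h(t):=\big(\|\mathbf u_h(t)\|_{L^2},\ \mathbf u_h(t)/\|\mathbf u_h(t)\|_{L^2},\ \mu^h_t\big),\qquad 0/0:=0,
\]
takes values in a compact metric space. This is the product of $[0,\infty]$, the weak unit ball of $L^2$, and a vaguely compact set of measures. Let $(\pi_t)$ be the Young measure generated by a subsequence, with variables $(s,w,m)$. By the dissipation bound, $\iint s^2\,d\pi_t\,dt<\infty$ and $\|\mathbf u_h(t)\|_{L^2}$ is equi-integrable in $t$. Hence $(\mathbf u(t),\mu_t)=\int(sw,m)\,d\pi_t$.

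For an open set $O$, we have $\pi_t(O)=0$ for a.e.\ $t$ such that $X_h(t)\notin O$ for all small $h$. Using a countable base, we see that for a.e.\ $t$ every point of $\operatorname{spt}\pi_t$ is a cluster point of $X_h(t)$. Lemma \ref{lem:c} now gives (i).

Fix such a $t$ and a limit state $(p,m)$, generated by regular pairs $(E_j,p_j)$. Write $V_j=V_{E_j}$ and $V=V_E$. Passing to a subsequence, let $|\nabla p_j|^2dx\rightharpoonup\lambda$.

\step{Step 2: Inner approximations.}
For a rational ball $B$ and a rational $\Lambda>0$, let $F_j$ minimize $P(F)-\Lambda|F|$ among the subsets of $E_j\cap B$. Then
\begin{equation}\label{open}
P(F_j)+\Lambda|(E_j\cap B)\setminus F_j|\le P(E_j\cap B).
\end{equation}
For any $G$ we have $P(G\cap E_j\cap B)\le P(G)+P(E_j)-P(G\cup E_j)$. So $F_j$ is an almost minimizer because $E_j$ is one. In $B$, its mean curvature equals $\Lambda$ on $\partial^*F_j\cap E_j$. It equals $H_{E_j}$ a.e.\ on the \emph{contact set} $\partial^*F_j\cap\partial E_j$, since two $W^{2,q}$ functions have the same Hessian a.e.\ where they agree.

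Let $g\ge0$ be a locally Lipschitz function of $x$ and $p_j(x)$. Comparing $F_j$ with $F_j\setminus\{g>\tau\}$ and integrating in $\tau$ gives
\begin{equation}\label{trace}
\int_{\partial^*F_j}g\le\int_{F_j}|\nabla g|+\Lambda\int_{F_j}g .
\end{equation}
Apply the Sobolev inequality to $g\chi_{F_j}$ and absorb the last term by H\"older's inequality. With dimensional constants $c$ and $C$, we get
\begin{equation}\label{sob}
\|g\|_{L^{d/(d-1)}(F_j)}+\int_{\partial^*F_j}g\le C\int_{F_j}|\nabla g|\qquad\text{if }|F_j\cap\{g>0\}|\le c\Lambda^{-d}.
\end{equation}
By \eqref{weak}, this applies to $g=(|p_j|-M)_+^q$ for some $M$ independent of $j$. If $2(q-1)\le qd/(d-1)$, the Cauchy-Schwarz inequality bounds the right-hand side by a constant times $\|g\|_{L^{d/(d-1)}(F_j)}^{1-1/q}$. Hence
\begin{equation}\label{Lq}
\int_{F_j}|p_j|^q+\int_{\partial^*F_j\cap B}\big(|p_j|^q+|H_{F_j}|^q\big)\lesssim1
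\end{equation}
for $q=2$, and also for $q=3$ if $d\le4$.

Pass to a diagonal subsequence such that, for all $(B,\Lambda)$, the $F_j$ converge to a set $F\subset E$ and their oriented varifolds converge in $B$ to some $W$. By Allard's compactness theorem \cite[6.4]{Al}, the unoriented varifold underlying $W$ is integral, with mean curvature in $L^q(\|W\|)$.

If $d\le4$, then $3\ge d-1$, so $\|W\|$ has a uniform positive lower density at all points of its support \cite[8.3]{Al}. The support is then Lebesgue-null, and $\chi_F$ is locally constant in $B$ away from it. So $F$ is essentially open. By \eqref{open} the sets $F$ exhaust $E$, and $E$ is essentially open too.

\step{Step 3: The curvature of the inner approximations.}
Put $R(B,\Lambda):=\partial^*F\cap\partial^*E\cap B$. We claim that
\begin{equation}\label{one}
\|W\|\res\partial^*E=\Ha^{d-1}\res R(B,\Lambda).
\end{equation}
By \eqref{trace}, $\int\zeta\,d\|W\|\le\int_F(|\nabla\zeta|+\Lambda\zeta)$ for all Lipschitz $\zeta\ge0$ supported in $B$. At $\|W\|$-a.e.\ point of $\partial^*E$, the varifold blows up to the tangent plane of $\partial^*E$ with multiplicity $n\ge1$. The set $F\subset E$ blows up to the empty set or to the same half-space as $E$. Testing the blown-up inequality with $\zeta$ concentrating on the plane excludes the first case and gives $n=1$ in the second. As $\|W\|\ge|\nabla\chi_F|$, this proves \eqref{one}. The first moment of $W$ is $-\nabla\chi_F$, so on $R(B,\Lambda)$ its orientation is $\nu_E$.

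Menne's theorem \cite[Theorem 1]{Me} states that an integral varifold of locally bounded first variation is covered a.e.\ by countably many $C^2$ submanifolds, and that its mean curvature agrees a.e.\ with theirs. So $R(B,\Lambda)$ is $C^2$-rectifiable, and the first variation of $W$ restricted to it is $H\nu_E\Ha^{d-1}$.

Let $q_j:=\min\{p_j,\Lambda\}$. By the two formulas for $H_{F_j}$ in Step 2,
\[
b_j:=H_{F_j}-q_j+V_j+\varepsilon_j\ge0\qquad\text{on }\partial^*F_j\cap B.
\]
For $\xi\in C^1_c(B;\R^d)$, the first variation of $\partial^*F_j$ equals
\[
\int_{\partial^*F_j}(b_j-V_j-\varepsilon_j)\,\xi\cdot\nu+\int_{F_j}\big(q_j\Div\xi+\nabla q_j\cdot\xi\big).
\]
By \eqref{Lq}, the $b_j$-term converges to $\int b\,\xi\cdot\tilde\nu\,dW(\tilde\nu,x)$ for some $0\le b\in L^2(W)$. The functions $q_j\chi_{F_j}$ are bounded in $BV$ and converge to $\min\{p,\Lambda\}\chi_F$. The weak limit of $\chi_{F_j}\nabla q_j$ is in $L^2$ and does not charge $R(B,\Lambda)$. Restricting the limiting identity of measures to this set, we obtain
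\begin{equation}\label{ineq}
H=b-V+\min\{p,\Lambda\}\ge\min\{p,\Lambda\}-V\qquad\text{a.e.\ on }R(B,\Lambda).
\end{equation}

\step{Step 4: Covering of the boundary, and proof of (ii) and (iii).}
Fix $\Lambda_*$, and let $Z$ be the part of $\partial^*E$ that lies in no $R(B,\Lambda)$ with $\Lambda\ge\Lambda_*$. We show that $\Ha^{d-1}(Z)=0$. Since $\Lambda_*$ is arbitrary, this and Steps 2 and 3 give (ii) and (iii).

Suppose $\Ha^{d-1}(Z)>0$. By the standard density theorems there is $x\in Z$ at which $p$ has a finite inner trace and, as $r\to0$,
\[
\|m\|(B_r(x)\setminus Z)=o(r^{d-1}),\qquad(\|m\|+\lambda)(B_r(x))\lesssim r^{d-1}.
\]
Put $M=|p(x)|+1$, so that $|\{|p|\ge M\}\cap B_r(x)|=o(r^d)$. Choose $L$ large and then $r$ small, with $\Lambda:=L/r\ge\Lambda_*$ rational. Choose a rational ball with $B_{r/2}(x)\subset B\subset B_r(x)$. In what follows $j$ is large, and the constants do not depend on $L$ or $r$.

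By \eqref{open}, $P(F_j)\lesssim r^{d-1}$ and $|(E_j\cap B)\setminus F_j|\lesssim r^d/L$. Inequality \eqref{sob} applies to $g=(|p_j|-M)_+$ and gives
\[
\int_{\partial^*F_j}|p_j|\lesssim r^{d-1}+r^{d/2}r^{(d-1)/2}\lesssim r^{d-1}.
\]
Let $\xi(y)=\zeta((y-x)/r)\,\nu_E(x)$, where $\zeta$ is a fixed cutoff supported in $B_{1/2}$ with $\zeta(0)=1$. Then $\int_E\Div\xi\gtrsim r^{d-1}$, and so $\int_{F_j}\Div\xi\ge cr^{d-1}-Cr^{d-1}/L$. Let $\sigma_j$ be the area measure of the contact set. Since $H_{F_j}=\Lambda$ off that set,
\begin{align*}
\Lambda\int_{F_j}\Div\xi&=\int_{\partial^*F_j}H_{F_j}\,\xi\cdot\nu+\int(\Lambda-H_{E_j})\,\xi\cdot\nu\,d\sigma_j\\
&\lesssim r^{d-2}+\Lambda\,\sigma_j(\operatorname{spt}\xi)+r^{d-1}.
\end{align*}
For $L$ large it follows that $\sigma_j(\operatorname{spt}\xi)\gtrsim r^{d-1}$.

On the other hand, any weak limit $\sigma$ of the $\sigma_j$ in $B$ satisfies $\sigma\le\|m\|$ and $\sigma\le\|W\|$. By \eqref{one}, $\sigma(Z)=0$. Hence $\sigma(B)\le\|m\|(B\setminus Z)=o(r^{d-1})$, a contradiction.

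\step{Step 5: Proof of (iv).}
Let $d=2$. Pass to a subsequence along which the closed sets $\R^2\setminus E_j$ converge in the sense of Kuratowski, and let $\Omega$ be the complement of the limit. Compact subsets of $\Omega$ lie in $E_j$ for large $j$. So $\Omega\subset E$ a.e., and $p\in H^1_{\rm loc}(\Omega)$.

Consider a point $x$ and coordinates centered at it, with the following properties. On the half-plane $\{y_2<0\}$, the set $E$ has density one and $p$ has a finite approximate limit. Moreover, $\|m\|(B_r\cap\{y_2\le-\tau r\})=o(r)$ for every $\tau>0$. We claim that for every small $r$,
\begin{enumerate}[(a)]
\item either $x\in\Omega$,
\item or $\partial\Omega$ contains a $\frac35$-Lipschitz $W^{2,2}$ graph $\Gamma\subset B_r$ over $(-\frac r2,\frac r2)$, with $\Omega$ directly below it. Along $\Gamma$ we have $p=H+V$, and $\Ha^1\res\Gamma\le\|m\|$.
\end{enumerate}

To see this, let $Q=(-4r,4r)\times(-r,r)$ and $Q^-=Q\cap\{y_2<-\varepsilon_0r\}$. For some fixed $M$, small $r$ and large $j$, we have $P(E_j;Q^-)\ll r$ and $|Q^-\setminus(E_j\cap\{|p_j|\le M\})|\ll r^2$. Also $\int_Q|\nabla p_j|\lesssim r$. By Fubini's theorem there is a height $y_0\in(-r,-\frac r2)$ whose horizontal segment in $Q$ lies in $E_j$, with $|p_j|\lesssim1$ on it. Most vertical segments in $Q^-$ miss $\partial E_j$.

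Define $f_j$ and $\kappa_j$ as in Lemma \ref{lem:g}, at scale $r$. Integrating $\partial_2p_j$ upwards from $y_0$ gives $\int\kappa_j^2\lesssim r$. So the scale-invariant quantity $\int|\kappa_j|$ is $O(r)$, and the lemma applies. If its first alternative holds for infinitely many $j$, we get (a). Otherwise the $f_j$ are bounded in $W^{2,2}$ and converge in $C^1$ along a subsequence. The $p_j$ are bounded in $H^1$ on the subgraphs, so their traces converge. Passing to the limit in \eqref{ode} gives (b).

At Lebesgue-a.e.\ point of $E$ the hypotheses hold and $\|m\|(B_r)=o(r)$, which excludes (b). Thus $\Omega=E$ a.e.

Now orient the rectifiable set $\partial^*E\cup J_p$ by a Borel normal $\nu$, and consider its points at which $E$ has density one on the side $-\nu$. Take a countable family of arcs as in (iv) that covers as much length of these points as possible, with the correct side. Suppose the remainder $Z$ has positive length. We may assume that $Z\cap\Omega=\emptyset$ and that $\nu$ oscillates by less than $\frac1{10}$ on $Z$.

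At a.e.\ $x\in Z$, the blow-ups of $\|m\|$ are supported on the tangent line, and $\|m\|(B_r\setminus Z)=o(r)$. So the claim applies, with $e_2=\nu(x)$, and gives an arc $\Gamma$ with $\Ha^1(\Gamma\cap Z)>0$. The upward normal of $\Gamma$ equals $\nu$ a.e.\ on $\Gamma\cap Z$. This contradicts the choice of the family. The same argument applies with $\nu$ reversed. Finally, the curvature of the arcs agrees a.e.\ on $\partial^*E$ with $H$, which gives \eqref{GT}.

\step{Step 6: Proof of (v).}
For $\pi_t$-a.e.\ state, $\|m\|$ gives no mass to the points of density one, so $J_p\subset\partial^*E$ up to a null set. By \eqref{GT}, the difference of two such pressures has no jumps. By slicing and Sobolev's inequality, it belongs to
\[
\mathcal X:=\{q\in H^1(\R^2):q=0\text{ a.e.\ outside }E\},
\]
and on this space $\|q\|_{L^2}\lesssim\|\nabla q\|_{L^2}$. Fix one such pressure $p_0$. The affine space $-\nabla(p_0+\mathcal X)$ is closed in $L^2$, so it contains the barycenter $\mathbf u(t)$. Elements of $\mathcal X$ have zero trace on $\partial^*E$, and (v) follows.
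\end{proof}

\section{Loss of energy}\label{sec:ex}

We let two concentric shells come into contact and then travel together. A non-Lipschitz interaction with a third shell amplifies the discretization error, as in Peano's example of non-uniqueness. This keeps a gap of order at least $h^{1/8}$ between the discrete shells, which is too wide for the scheme to close.

\begin{proof}[Proof of Theorem \ref{thm2}]
It suffices to find $k$ with finite integral $L>0$. Replacing $E$, $k$, $h$ by $LE$, $L^{-d-1}k(\cdot/L)$, $L^3h$ then normalizes it.

\step{Step 1: The configuration and the kernel.}
Let $z_1=100e_1$ and $z_2=300e_1$. The set $E_0$ has four components:
\begin{itemize}
\item the unit ball $B_1$;
\item a shell $\mathcal B$ around $z_1$ with radii $4$ and $5$;
\item a shell $\mathcal C$ around $z_2$ with radii $1$ and $5$;
\item a shell $\mathcal A$ around $z_1$ of the same volume as $B_4\setminus B_2$, with outer radius slightly less than $4$.
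\end{itemize}
Let $\gamma=15/16$. Let $k_*(z)=|z|^{\gamma-d}\vartheta(|z|)$, where $\vartheta\ge0$ is a smooth cutoff that equals $1$ near $0$ and is supported in $[0,\frac12)$. Set
\[
k(z):=\sum_\pm\big(k_1(z\pm z_1)+k_2(z\pm z_2)+k_*(z\pm(z_2-z_1))\big),
\]
with radial $0\le k_1,k_2\in C_c^\infty(B_{20})$. As long as all shells keep their centers, $V_E$ is radial near each of $0$, $z_1$, $z_2$. The unit ball creates the potential $U_i=2k_i*\chi_{B_1}$ around $z_i$.

Up to constants, $U_1$ and $U_2$ can be any smooth radial functions on $B_6$. Indeed, by Ehrenpreis' theorem \cite{Eh}, convolution with a compactly supported distribution $f$ maps $C^\infty(\R^d)$ onto itself if $\sup_{|\eta-\xi|\le A}|\hat f(\eta)|\ge(A+|\xi|)^{-A}$ for some $A$ and all $\xi\in\R^d$. The asymptotics of Bessel functions give this for $f=\chi_{B_1}$. We average the solution over rotations, add a constant to make it positive on $B_{20}$, and cut it off outside $B_{10}$.

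For $x,r\in[\frac12,6]$, let $K(x,r):=2\int_{\partial B_r}k_*(xe_1-z)\,d\Ha^{d-1}(z)$. In polar coordinates,
\[
K(x,r)=c_d\Big(\frac rx\Big)^{\frac{d-1}2}\int_0^{1/2}k_*\big(\sqrt{(x-r)^2+\tau^2}\big)\,\tau^{d-2}\Big(1-\frac{\tau^2}{4xr}\Big)^{\frac{d-3}2}d\tau .
\]
Subtracting $\int_0^\infty((x-r)^2+\tau^2)^{(\gamma-d)/2}\tau^{d-2}d\tau=c|x-r|^{\gamma-1}$ from the integral leaves a $C^1$ function. Its integrand carries an extra factor $O(\tau^2)$ near $\tau=0$. Hence
\begin{equation}\label{K}
K(x,r)=|x-r|^{\gamma-1}K_0(x,r)+K_1(x,r),\qquad 0<K_0\in C^\infty,\quad K_1\in C^1 .
\end{equation}
Put $w(x,y):=2(k_**\chi_{B_y})(xe_1)$. This function is smooth for $x\neq y$, and $x\mapsto w(x,x)$ is smooth too.

\step{Step 2: The radial scheme.}
We first solve the Euler-Lagrange equation among radial configurations, with the unit ball at rest. Minimality is checked in Step 5.

Suppose a shell has radii $r_-<r_+$ after a step in which $r_\pm^d$ increased by $\Delta$. The optimal map back is $r\mapsto(r^d-\Delta)^{1/d}$, and the equation reads
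\begin{equation}\label{EL}
\frac1h\int_{r_-}^{r_+}\big(r-(r^d-\Delta)^{1/d}\big)dr=V_E(r_-)-V_E(r_+)-\frac{d-1}{r_-}-\frac{d-1}{r_+}.
\end{equation}
Write the right-hand side as $Mv$, with $M=\frac1d\int_{r_-}^{r_+}r^{1-d}dr$. By Taylor expansion, \eqref{EL} is equivalent for small $\Delta$ to
\begin{equation}\label{step}
\Delta=hv-\beta h^2v^2+O(h^3),\qquad\beta=\frac{d-1}{2d}\,\frac{\int_{r_-}^{r_+}r^{1-2d}dr}{\int_{r_-}^{r_+}r^{1-d}dr},
\end{equation}
with a continuous remainder. The quotient is an average of $r^{-d}$, so $\beta_{\mathcal C}>\beta_{\mathcal B}$.

Let $x$ and $y$ be the outer radii of $\mathcal B$ and $\mathcal C$, and put $X=x^d$, $Y=y^d$. We take $T$ so small that all radii stay close to their initial values. The kernel $k_*$ then contributes $w(x,y)$ to the potential at the outer sphere of $\mathcal B$, and $w(y,x)$ at that of $\mathcal C$. It contributes constants at all other spheres.

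Let $U_1=0$ near radius $4$ and $U_2=0$ near radius $1$. Choose both near radius $5$ so that $v_{\mathcal B}=v_{\mathcal C}=1$ whenever $x=y$. Then
\[
v_{\mathcal B}=1+\frac1{M_{\mathcal B}}\int_y^xK(x,r)\,dr,\qquad v_{\mathcal C}=1-\frac1{M_{\mathcal C}}\int_y^xK(y,r)\,dr .
\]
For $X\ge Y$ put $S=X-Y$ and $\theta=S^{1/16}$. By \eqref{K},
\[
v_{\mathcal B}=1+\theta^{15}a(Y,\theta),\qquad v_{\mathcal C}=1-\theta^{15}b(Y,\theta).
\]
Here $a$ and $b$ are positive, $C^1$ up to $\theta=0$, and smooth for $\theta>0$.

\step{Step 3: The shell $\mathcal B$ runs ahead of its limit.}
Let $(\theta,Y)$ solve the $C^1$ system
\[
\theta'=\alpha:=(a+b)/16,\qquad Y'=1-\theta^{15}b,\qquad\theta(0)=0,\quad Y(0)=5^d .
\]
Set $X=Y+\theta^{16}$. Then $X'=1+\theta^{15}a$ and $\theta(t)\gtrsim t$.

Suppose $S_{n-1}\ge0$. The right-hand sides of \eqref{step}, evaluated at the new positions, map the triangle $\{0\le\Delta_Y\le\Delta_X\le2h\}$ into itself. This is because $v_{\mathcal B}\ge1\ge v_{\mathcal C}$, both are close to $1$, and $\beta_{\mathcal C}>\beta_{\mathcal B}$. Brouwer's theorem gives a solution $(X_n,Y_n)$, and
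\begin{equation}\label{S}
S_n-S_{n-1}=16h\,\theta_n^{15}\alpha(Y_n,\theta_n)+c_nh^2,\qquad 1\lesssim c_n\lesssim1 .
\end{equation}

Define $e_n:=\theta_n-\theta_{n-1}-h\alpha(Y_n,\theta_n)$ and $\bar e_n:=e_1+\dots+e_n$. By \eqref{S} and the convexity of $\theta^{16}$, we have $e_n\ge0$. Since $S_1\gtrsim h^2$, we also have $e_1\gtrsim h^{1/8}$. If $S_{n-1}\ge\sqrt h$, then $S_n/S_{n-1}\le1+C\sqrt h$, and so $e_n\lesssim h^{3/2}$. The earlier $e_n$ sum to at most $(2\sqrt h)^{1/16}$. Thus
\[
h^{1/8}\lesssim\bar e_n\lesssim h^{1/32}\qquad\text{for }h\le t_n:=nh\le T .
\]

Let $D_n:=|\theta_n-\theta(t_n)-\bar e_n|+|Y_n-Y(t_n)|$. Subtracting the equations gives $D_n\le CT(\bar e_n+\max_{l\le n}D_l)+Ch$. So $D_n\le\bar e_n/4$ for small $T$ and $h$. In particular the scheme converges, and
\[
\theta_n-\theta(t_n)\ge\tfrac34\bar e_n,\qquad|Y_n-Y(t_n)|\le\tfrac14\bar e_n .
\]
For small $\theta$ we have $\partial_\theta(\theta^{15}a)\gtrsim\theta^{14}$ and $|\partial_Y(\theta^{15}a)|\lesssim\theta^{15}$. Summing the increments of $X$, we conclude that
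\begin{equation}\label{adv}
X_n-X(t_n)\ge c\sum_{l\le n}h\,t_l^{14}\bar e_l-Ch\ge c\,t_n^{15}h^{1/8}-Ch .
\end{equation}

\step{Step 4: The inner shell.}
The $d$-th power of the inner radius of $\mathcal B$ is $X-(5^d-4^d)$. Choose a smooth function $Z$ on $[0,T]$ with $Z'>0$ and $Z(0)$ close to $4^d$, such that
\[
Z<X-(5^d-4^d)\ \text{ on }[0,T/2),\qquad Z=X-(5^d-4^d)\ \text{ on }[T/2,T].
\]
Let the outer radius of $\mathcal A$ in $E_0$ be $Z(0)^{1/d}$. Choose $U_1$ near radius $2$ so that $v_{\mathcal A}=Z'(t)$ when this radius is $Z(t)^{1/d}$. This does not affect Step 3.

For $\mathcal A$, equation \eqref{step} discretizes a smooth scalar equation, so $Z_n=Z(t_n)+O(h)$. By \eqref{adv}, the boundary spheres of the $n$-th configuration are at mutual distance at least $g:=ch^{1/8}$. By \eqref{S}, for $n\ge1$ each radius around $z_1$ differs from each radius around $z_2$ by at least $\sigma:=ch^2$. Note that $\sigma^{\gamma-1}\lesssim1/g$.

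\step{Step 5: The radial steps are the unique minimizers.}
Let $G$ and $E$ be two consecutive configurations and let $F$ be a competitor. Put $f=\chi_F-\chi_E$ and $\mathcal W=W_2(\chi_F,\chi_E)$. We use the notation $s$, $\delta$, $\xi$, $\T$ of \S\ref{sec:int}. By the divergence theorem,
\begin{equation}\label{a}
P(F)-P(E)=\T+\int f\Div\xi .
\end{equation}

By \eqref{EL} there is a function $\phi$ on $E$ such that $\mathrm{id}-h\nabla\phi$ is the radial map onto $G$ and $\phi+H_E+V_E=0$ on $\partial E$. Extending it smoothly and cutting off at distance $g/2$, we get $|\phi|+g|\nabla\phi|+g^2|D^2\phi|\lesssim1$ on $\R^d$. So $h|D^2\phi|\le\frac12$, and $\Phi:=\mathrm{id}-h\nabla\phi$ is a diffeomorphism. By strong convexity in $z$,
\[
\frac{|z-z'|^2}{2h}\ge\phi(z)+\phi^c(z')+\frac{|z-\Phi^{-1}(z')|^2}{4h},
\]
where $\phi^c(z'):=\min_z\{|z-z'|^2/2h-\phi(z)\}$. Integrating against an optimal plan from $F$ to $G$ gives
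\begin{equation}\label{b}
\frac1{2h}\big(W_2^2(\chi_F,\chi_G)-W_2^2(\chi_E,\chi_G)\big)\ge\int f\phi+\frac{\mathcal W^2}{4h}.
\end{equation}

The non-local energy changes by $\int fV_E+\int f\,k*f$. For $|r_1-r_2|\ge\sigma$ and $\tau>0$, the cases $\tau\le\sigma/4$ and $\tau>\sigma/4$ both give
\[
\sup_{|r'-r_1|\le\tau}\int_{|r-r_2|\le\tau}|r-r'|^{\gamma-1}dr\lesssim\sigma^{\gamma-1}\tau\lesssim\tau/g .
\]
Together with \eqref{K}, this has two consequences near $\partial E$. Away from $\partial E$ both are trivial.

First, the radial derivative of $k_**\chi_{B_r}$ is bounded by $K(\cdot,r)$. So $V_E$ differs from its value at the nearest boundary point by at most $C\delta/g$. With the bounds on $\phi$ and $\xi$, this yields $|\Div\xi+\phi+V_E|\lesssim\delta/g^2$.

Second, $\int_{\{\delta(z')\le\delta(z)\}}k(z-z')\,dz'\lesssim\delta(z)/g$. By the symmetry of $k$, it follows that $|\int f\,k*f|\lesssim g^{-1}\int|f|\delta$.

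Adding \eqref{a} and \eqref{b} and using Lemma \ref{lem:i}, we find that the functional in \eqref{mm} at $F$ exceeds its value at $E$ by at least
\[
\T+\frac{\mathcal W^2}{4h}-\frac C{g^2}\int|f|\delta\ge(1-C\varepsilon)\,\T+\Big(\frac1{4h}-\frac C{\varepsilon^6g^6}\Big)\mathcal W^2 .
\]
Fix $\varepsilon$ small. Since $g^{-6}\lesssim h^{-3/4}$, this is positive for small $h$ unless $F=E$.

\step{Step 6: The limit.}
For $t\in[T/2,T]$, the limits of $\mathcal A$ and $\mathcal B$ share the sphere $\Sigma(t)$ of radius $r=Z(t)^{1/d}$ and form one smooth shell. Both discrete shells keep their boundaries, so $\Sigma(t)$ has multiplicity two. In both shells the limit velocity is the radial field of modulus $X'(t)/(d|z-z_1|^{d-1})$. The limit pressure $p$ on $\Sigma(t)$ equals $V_{E(t)}+(d-1)/r$ from inside and $V_{E(t)}-(d-1)/r$ from outside.

Suppose $\tilde p$ solved \eqref{MS} in the merged shell. It would be radial and harmonic, and the normal velocity would force $\nabla\tilde p=\nabla p$. It would also agree with $p$ on both boundary spheres. Hence $\tilde p=p$ on each side of $\Sigma(t)$, which is impossible because $p$ jumps.
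\end{proof}

\section{An interpolation inequality}\label{sec:int}

Let $E$ be a bounded open set whose boundary consists of at most seven spheres, with radii in $[\frac12,6]$ and mutual distances at least $g\in(0,\frac12)$. Let $s$ be the signed distance to $\partial E$, negative inside, and put $\delta=\min\{|s|,1\}$. Fix a smooth even function $\eta$ supported in $(-\frac12,\frac12)$, with $\eta(0)=1$, $0\le\eta(\tau)\le1-\tau^2$ on its support, and $\eta\ge\frac12$ on $[-\frac14,\frac14]$. Set
\[
\xi:=\eta(s/g)\nabla s,\qquad\T:=\int_{\partial^*F}(1-\xi\cdot\nu_F)\,d\Ha^{d-1}.
\]
This is the tilt excess used in relative entropy arguments, see \cite{FHLS}.

\begin{lemma}\label{lem:i}
Let $F$ have finite perimeter and $|F|=|E|$. For $\varepsilon\in(0,\frac18)$,
\[
\int_{E\triangle F}\delta\le C(d)\big(\varepsilon g^2\,\T+\varepsilon^{-6}g^{-4}\,W_2^2(\chi_F,\chi_E)\big).
\]
\end{lemma}

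\begin{proof}
Put $f=\chi_F-\chi_E$, $\mathcal W=W_2(\chi_F,\chi_E)$ and $\rho=\varepsilon g$. Loeper's inequality \cite{Lo} gives $\|f\|_{\dot H^{-1}}\le\mathcal W$, since both densities are at most one. If $\nu^\tau$ is the part of $\nu_F$ orthogonal to $\nabla s$, then
\begin{equation}\label{tilt}
1-\xi\cdot\nu_F\gtrsim\min\{s^2/g^2,1\}+|\nu^\tau|^2\chi_{\{|s|\le2\rho\}}.
\end{equation}

Let $f_\ell$ be the mollification of $f$ at scale $\ell=\varepsilon^3g^2\le\rho/2$. As $f$ takes only the values $0,\pm1$, we have $|f|\le2|f-f_\ell|+4f_\ell^2$. By \eqref{tilt},
\[
\int_{\{|s|\ge\rho\}}|f|\lesssim\ell\,P(F;\{|s|>\rho/2\})+\ell^{-2}\mathcal W^2\lesssim\varepsilon g^2\,\T+\varepsilon^{-6}g^{-4}\mathcal W^2 .
\]

Near one of the spheres, use coordinates $(\theta,s)$ with $\theta\in\mathbb S^{d-1}$. Let $\omega(s)$ be a cutoff of $[-\rho,\rho]$ in $[-2\rho,2\rho]$, and set $\psi(\theta):=\int f(\theta,s)\,\omega(s)\,ds$. On rays along which $\chi_F$ is non-increasing for $|s|<2\rho$, we have $\int_{-\rho}^\rho|f||s|\,ds\le\psi^2/2$. Almost every other ray meets $\partial^*F$ at a point where $\xi\cdot\nu_F\le0$, so these rays have measure $\lesssim\T$. Hence, near this sphere,
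\[
\int_{\{|s|<\rho\}}|f|\,\delta\lesssim\rho^2\,\T+\|\psi\|_{L^2}^2 .
\]

For $0\le a\le1$ one has $(\int a\,ds)^2\le4\int a|s|\,ds$. Therefore
\[
|\psi(\theta)-\psi(\theta')|^2\le4\int|\chi_F(\theta,s)-\chi_F(\theta',s)|\,\omega(s)|s|\,ds .
\]
Let $\psi_\rho$ be a zonal mollification of $\psi$ at scale $\rho$. The translation estimate for $BV$ functions on each sphere $\{s=\mathrm{const}\}$ and \eqref{tilt} give
\[
\|\psi-\psi_\rho\|_{L^2}^2\lesssim\rho\int_{\partial^*F\cap\{|s|\le2\rho\}}|s|\,|\nu^\tau|\lesssim\rho g\,\T .
\]
Finally, for $\zeta\in L^2(\mathbb S^{d-1})$, the integral $\int\psi_\rho\zeta$ is the pairing of $f$ with $\zeta_\rho(\theta)\,\omega(s)\,r^{1-d}$, where $r$ is the distance to the center. The gradient of this function has $L^2$ norm $\lesssim\rho^{-1/2}\|\zeta\|_{L^2}$. Thus $\|\psi_\rho\|_{L^2}^2\lesssim\rho^{-1}\mathcal W^2$. Summing over the spheres completes the proof.
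\end{proof}

\end{document}
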